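\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\ploc}{p_{\rm loc}}
\newcommand{\psp}{p_{\rm sp}}
\newcommand{\Cb}{C_{\rm bip}}
\newcommand{\Cq}{C_{\rm clq}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Sharp thresholds for Hamiltonicity in families of Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_1,\ldots,G_n$ be graphs on a common set of $n$ vertices, each of minimum degree at least $n/2$. Anastos and Chakraborti found, up to a constant factor, the edge probability at which random subgraphs of these graphs contain a Hamilton cycle with one edge from each of them.

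We determine this threshold asymptotically for every such family. It is governed by a local obstruction, a parity obstruction and a space obstruction. In particular, the best constant in their theorem is $4$. If all the graphs are instead intersected with one random graph, the best constant is $2$. We also prove a hitting time result for all families in which the space obstruction disappears well before the local one, and for all families of regular graphs.

As a corollary, we find the limiting probability that a random graph, randomly colored with exactly $n$ colors, has a rainbow Hamilton cycle.
\end{abstract}

\maketitle

\section{Introduction}

A graph on $n\ge3$ vertices is a \emph{Dirac graph} if all its degrees are at least $n/2$. Such a graph has a Hamilton cycle~\cite{Dirac}, and it is likely to keep one even after almost all of its edges have been deleted at random. This paper locates the point at which this stops being true, in the more general setting of a family of Dirac graphs.

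\subsection{Hamiltonicity in random graphs}
Write $G_p$ for the random subgraph of $G$ that keeps each edge independently with probability $p$, and let $G(n,p)=(K_n)_p$. Koml\'os and Szemer\'edi~\cite{KS} showed that $G(n,p)$ is Hamiltonian whp (with probability tending to $1$) once $pn-\log n-\log\log n\to\infty$. Bollob\'as~\cite{Bol} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved the \emph{hitting time} version: if edges are added in random order, then whp a Hamilton cycle appears as soon as the minimum degree is $2$.

For a Dirac graph $G$, Krivelevich, Lee and Sudakov~\cite{KLS} proved that $G_p$ is whp Hamiltonian when $p\ge c\log n/n$ and $c$ is a large constant. Johansson~\cite{Joh} obtained the hitting time under the stronger assumption $\delta(G)\ge(1/2+\epsilon)n$; see also~\cite{AK}, and~\cite{Wang} for a bipartite analogue.

\subsection{Hamilton cycle transversals}
Let $\G=\{G_1,\ldots,G_n\}$ be a family of graphs on a set $V$ of $n$ vertices. We call the members of $[n]$ \emph{colors}, and identify $\G$ with the set of \emph{triples} $(uv,c)$ such that $uv\in E(G_c)$. A \emph{Hamilton transversal} is a set of $n$ triples with distinct colors whose edges form a Hamilton cycle. A set of triples is \emph{Hamiltonian} if it contains one. Joos and Kim~\cite{JK} proved that every family of Dirac graphs is Hamiltonian.

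There are two natural ways to sparsify $\G$. In the \emph{independent model} $\G_p$, each triple is kept independently with probability $p$. In the \emph{common model} $\G\cap G(n,p)$, every $G_i$ is intersected with the same random graph.

A parity phenomenon arises in the first model. A \emph{parity barrier} is a pair $(A,C)$, where $A\subseteq V$ satisfies $||A|-n/2|\le1/2$ and $C\subseteq[n]$ has odd size. An edge \emph{crosses} if it has exactly one end in $A$. A triple $(e,c)$ \emph{breaks} the barrier if $c\in C$ and $e$ does not cross, or $c\notin C$ and $e$ crosses. A cycle has an even number of crossing edges, so every Hamilton transversal breaks every barrier. Let $r(\G)$ be the minimum, over all barriers, of the number of triples of $\G$ that break it. Then
\begin{equation}\label{eq:parity}
\Pr(\G_p\text{ is Hamiltonian})\le 1-(1-p)^{r(\G)}.
\end{equation}
Following work of Ferber, Han and Mao~\cite{FHM}, Anastos and Chakraborti introduced $r(\G)$ and proved the following.

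\begin{theorem}[\cite{AC}]\label{thm:AC}
There is a constant $c$ such that for every family $\G$ of $n$ Dirac graphs on $n$ vertices:
\begin{itemize}
\item[(i)] if $p\ge c\log n/n^2$, then $\G_p$ is Hamiltonian with probability $1-e^{-p\,r(\G)}+o(1)$;
\item[(ii)] if $p\ge c\log n/n$, then $\G\cap G(n,p)$ is whp Hamiltonian.
\end{itemize}
\end{theorem}

To our knowledge, the correct constant in (i) was not known even when every $G_i$ is complete. That case is close to the problem of finding a rainbow Hamilton cycle in $G(n,p)$ when the edges receive random colors from $[n]$. There the threshold was known up to a constant factor~\cite{BF,Fer}, and precisely only with $(1+\epsilon)n$ colors~\cite{FK}; see~\cite{AHPT} for a recent account.

Since a triple is an edge of a $3$-uniform hypergraph, these questions are related to Shamir's problem on perfect matchings, for which Kahn~\cite{Kahn1,Kahn2} found the sharp threshold and the hitting time. Frieze and P\'erez-Gim\'enez~\cite{FP} and Le\'on and Liu~\cite{LL} extended his work to loose Hamilton cycles. These results concern complete host hypergraphs and rest on entropy and counting. Our method is different.

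\subsection{Main results}
From now on, $\G$ is a family of $n$ Dirac graphs on $V$, and $n\to\infty$. Vertices and colors are called \emph{elements}, and the triple $(uv,c)$ \emph{contains} $u$, $v$ and $c$. Let $\deg(x)$ be the number of triples of $\G$ containing $x$. Then $n^2/4\le\deg(x)\le n^2$, every vertex has $\deg(v)\ge n^2/2$, and two elements lie in at most $n$ common triples.

Besides parity, there are two obstructions. The first is \emph{local}: every color needs a triple and every vertex needs two. Define $\ploc$ by
\[
\sum_{x\in V\cup[n]}e^{-\ploc\deg(x)}=1,\qquad\text{so that}\qquad \log(2n)\le n^2\ploc\le4\log(2n).
\]
The second concerns \emph{space}. If $|A|\ge n/2$, then a Hamilton cycle has at least as many edges inside $A$ as inside $V\setminus A$. So if $A$ spans few triples, then almost every color must have a crossing edge. Define
\[
h(\G)=\min_{|A|\ge n/2}\ \sum_{c\in[n]}e_{G_c}(A)\qquad\text{and}\qquad \psp=\frac4{n^2}\log\frac{n^3}{n^2+h(\G)}.
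\]
Our main theorem says that these three obstructions determine the threshold of every family.

\begin{theorem}[Sharp threshold]\label{thm:sharp}
Fix $0<\epsilon<1$ and let $p^*=\max\{\ploc,\psp\}$. Then
\[
\Pr(\G_p\text{ is Hamiltonian})=
\begin{cases}
o(1)&\text{if }p\le(1-\epsilon)p^*,\\
1-(1-p)^{r(\G)}-o(1)&\text{if }p\ge(1+\epsilon)p^*.
\end{cases}
\]
\end{theorem}

In particular, Theorem~\ref{thm:AC}(i) holds for every $c>4$. The next result gives the worst case over all families for every value of $p$, and shows that $4$ cannot be lowered.

\begin{theorem}\label{thm:window}
For every $p=p(n)\in[0,1]$,
\[
\Pr(\G_p\text{ is Hamiltonian})\ge\big(1-(1-p)^{r(\G)}\big)\exp\big(-ne^{-pn^2/4}\big)-o(1).
\]
If every $G_i$ is $n/2$-regular, then equality holds up to $o(1)$.
\end{theorem}

If all the $G_i$ are equal, then $r(\G)\ge n^2/4$. (For even $n$ every edge breaks every barrier in some color, and for odd $n$ this bound is observed in~\cite{AC} for all families.) Hence $n$ independent copies of $G_p$, for a Dirac graph $G$, whp contain a Hamilton transversal as soon as $pn^2-4\log n\to\infty$.

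Now add the triples of $\G$ one at a time in random order. Let $T_{\rm Ham}$ be the first time at which there is a Hamilton transversal. Let $T_{\rm loc}$ be the first time at which every color lies in a triple and every vertex lies in two. Let $T_{\rm par}$ be the first time at which every parity barrier is broken. A Dirac graph is \emph{edge-minimal} if no proper spanning subgraph is Dirac.

\begin{theorem}[Hitting time]\label{thm:hitting}
Suppose that $\ploc\ge(1+\epsilon)\psp$ for a fixed $\epsilon>0$, or that every $G_i$ is regular or edge-minimal. Then whp $T_{\rm Ham}=\max\{T_{\rm loc},T_{\rm par}\}$.
\end{theorem}

The first hypothesis holds whenever $h(\G)\ge n^{2.76}$, and so whenever all minimum degrees are at least $(1/2+\epsilon)n$. Some hypothesis is needed. Let $n$ be even and let every $G_i$ be $K_n$ with the edges inside a fixed set of size $n/2$ removed. Each barrier is broken by $\Omega(n^3)$ triples, so a union bound shows that whp $T_{\rm par}<T_{\rm loc}$. Also $\ploc\sim\frac83\log n/n^2$ and $\psp=4\log n/n^2$. By Theorem~\ref{thm:sharp}, whp $T_{\rm Ham}=(3/2+o(1))T_{\rm loc}$.

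We also obtain the best bound in the common model.

\begin{theorem}\label{thm:common}
If $pn/2-\log n-\log\log n\to\infty$, then $\G\cap G(n,p)$ is whp Hamiltonian.
\end{theorem}

This is best possible: if $G$ is $n/2$-regular and $pn/2-\log n-\log\log n\to-\infty$, then $G_p$ whp has a vertex of degree at most $1$. Taking all $G_i$ equal gives the optimal form of the theorem of Krivelevich, Lee and Sudakov.

\begin{corollary}\label{cor:rainbow}
Fix $x\in\mathbb R$ and let $p=2(\log n+x)/n$. Color the edges of $G(n,p)$ independently and uniformly from $[n]$. The probability of a rainbow Hamilton cycle tends to $\exp(-e^{-x})$.
\end{corollary}

\subsection{Spread measures and thresholds}
A random subset $H$ of a finite set $\Omega$ is \emph{$q$-spread} if $\Pr(Q\subseteq H)\le q^{|Q|}$ for all $Q\subseteq\Omega$. Let $\Omega_p$ contain each member of $\Omega$ independently with probability $p$. As in~\cite{AC}, we use the theorem of Frankston, Kahn, Narayanan and Park.

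\begin{theorem}[\cite{FKNP}]\label{thm:FKNP}
There is a constant $K_0$ with the following property. If $H\subseteq\Omega$ is $q$-spread and $p\ge K_0q\log|\Omega|$, then $\Omega_p$ contains a set in the support of $H$ with probability tending to $1$ as $|\Omega|\to\infty$.
\end{theorem}

With its help we prove one statement that implies all our results. Give each member of $\binom V2\times[n]$ an independent Poisson process of rate $1$. Let $\F(t)$ consist of the triples of $\G$ with an arrival by time $t$. Let $\F^\cap(t)$ consist of the triples $(e,c)$ of $\G$ such that $(e,c')$ has an arrival by time $t$ for some $c'\in[n]$. These are distributed as $\G_{1-e^{-t}}$ and $\G\cap G(n,1-e^{-nt})$.

In the independent model all elements are \emph{critical}, and in the common model only the vertices are. A set of triples is \emph{locally feasible} if every vertex lies in two of them and every critical color lies in one.

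\begin{theorem}\label{thm:tech}
Let $0<\beta\ll\epsilon\le1$, and fix one of the two models. Let $\tau$ satisfy
\[
\log n\le\tau n^2\le9\log n\qquad\text{and}\qquad\sum_{x\text{ critical}}e^{-\tau\deg(x)}\le2.
\]
Suppose that {\rm(a)} every $G_i$ is regular or edge-minimal, or {\rm(b)} $\tau\ge(1+\epsilon)\psp$. Call $t$ \emph{admissible} if $(1-\beta)\tau\le t\le2\tau$ and $\F(t)$ is locally feasible. After passing to a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] Whp $\F(t)$ (in the common model, $\F^\cap(t)$) is Hamiltonian for every admissible $t$.
\item[(ii)] The model is independent, and there is a parity barrier with the following properties, where $\F'(t)$ is $\F(t)$ without the triples that break it. Whp $\F'(t)$ is locally feasible for every admissible $t$. If $f\in\binom V2\times[n]$ breaks the barrier and is independent of $\F'$, then whp $\F'(t)\cup\{f\}$ is Hamiltonian for every admissible $t$.
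\end{itemize}
\end{theorem}

We now deduce the main results. It suffices to prove each of them along a subsequence of any given sequence. Suppose that Theorem~\ref{thm:tech} applies in the independent model, that $\G\subseteq\G^*$, and that $(1-\beta)\tau\le t\le\min\{p,2\tau\}$. Then
\begin{equation}\label{eq:lower}
\Pr(\G^*_p\text{ is Hamiltonian})\ge\big(1-(1-p)^{r(\G^*)}\big)\Pr(\F(t)\text{ is locally feasible})-o(1).
\end{equation}
This is clear in case (i). In case (ii), independently of $\F'$, the set $\G^*_p$ contains a triple that breaks the barrier with probability at least $1-(1-p)^{r(\G^*)}$.

We also note that, in the independent model and for fixed $0<\epsilon<1$,
\begin{equation}\label{eq:loc}
\text{whp $\F((1+\epsilon)\ploc)$ is locally feasible and $\F((1-\epsilon)\ploc)$ is not.}
\end{equation}
Indeed, $\ploc\deg(x)\ge\frac14\log n$ for all $x$. So at the later time the expected number of elements in at most one triple is $O(n^{-\epsilon/4}\log n)$. At the earlier time the expected number of elements in no triple is at least $n^{\epsilon/4}$, and Chebyshev's inequality applies because two elements share at most $n$ triples.

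\begin{proof}[{\bf Proof of Theorem~\ref{thm:sharp}}]
For $p\ge(1+\epsilon)p^*$, use \eqref{eq:parity}, \eqref{eq:lower} and \eqref{eq:loc} with $t=\tau=(1+\epsilon/2)p^*$. For the other statement, by \eqref{eq:loc} we may assume that $p^*=\psp$ and $p=(1-\epsilon)\psp$. Let $A$ attain $h(\G)$ and put $g=1+h(\G)/n^2$. Since $\psp\ge\ploc$, we have $n/g\ge n^{1/4}$. Independently, each color has no crossing edge in $\G_p$ with probability at least $(1-p)^{n^2/4}\ge\frac12(g/n)^{1-\epsilon}$. So whp there are at least $gn^{\epsilon/4}/4$ such colors. By Markov's inequality, whp $A$ spans at most $g\log^2n$ triples of $\G_p$. A Hamilton transversal would then have at most $2g\log^2n$ non-crossing edges, which is too few.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:window}}]
Let $\tau=4\log n/n^2$ and $t=\min\{p,2\tau\}$. The inequality is trivial if $t<(1-\beta)\tau$. Otherwise apply \eqref{eq:lower} to a subfamily of edge-minimal Dirac graphs, with the original family as $\G^*$. Whp every vertex lies in two triples of $\F(t)$. All colors appear with probability at least $(1-e^{-tn^2/4})^n\ge\exp(-ne^{-pn^2/4})-o(1)$.

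Now let every $G_i$ be $n/2$-regular. Any $n-o(n)$ given colors all appear with probability $\exp(-ne^{-pn^2/4})+o(1)$. This gives the upper bound if $p\,r(\G)\to\infty$. If $p\,r(\G)=O(1)$, first reveal the $r(\G)$ triples that break a minimizing barrier. At least one of them must be present, and whp at most $\sqrt n$ are. The colors not seen among them must still appear.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:hitting}}]
Take $\tau=\ploc$ and measure time continuously. By \eqref{eq:loc}, whp $T_{\rm loc}$ is admissible. In case (i) we are done. In case (ii), let $f$ be the first triple of $\G$ to arrive that breaks the barrier. It is present at time $T_{\rm par}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:common}}]
We may assume that every $G_i$ is edge-minimal. Take $\tau=2\log n/n^2$ and $t=\min\{p/n,2\tau\}$. Every vertex satisfies $t\deg(v)\ge\log n+\log\log n+\omega(1)$, so whp $t$ is admissible.
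\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:rainbow}}]
The probability that every color appears tends to $\exp(-e^{-x})$, which gives the upper bound. Let every $G_i$ be $K_n$ and put $q=p/n$. Whp $\G_q$ breaks every barrier and has two triples at every vertex. By Theorem~\ref{thm:hitting}, it is Hamiltonian with probability $\exp(-e^{-x})+o(1)$. Following McDiarmid's coupling (see~\cite{Fer,FK}), switch the pairs $e\in\binom V2$ from this model to the randomly colored one, one at a time. Fix all pairs other than $e$, and suppose that they do not yet give a Hamilton transversal. If $k$ colors on $e$ would complete one, then the probability of success changes from $1-(1-q)^k$ to $kq$. So it never decreases.
\end{proof}

\subsection{Organization}
Section~\ref{sec:outline} sketches the proof and collects some tools. Section~\ref{sec:reservoir} contains the main new step, the reservoir lemma. Section~\ref{sec:cover} deals with elements of small degree. Theorem~\ref{thm:tech} is proved for non-extremal families in Section~\ref{sec:nonext} and for extremal families in Section~\ref{sec:ext}.

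\subsection{Notation}
Logarithms are natural, and $\alpha\ll\alpha'$ means that $\alpha$ is a constant that is sufficiently small in terms of $\alpha'$. Error terms are uniform over the elements concerned. A random quantity is $o(n)$ whp if it is whp below a deterministic bound that is $o(n)$. We write $e_c(A)$ for the number of edges of $G_c$ inside $A$, and $e_c(A,B)$ for the number of ordered pairs in $A\times B$ that are edges of $G_c$.

A \emph{forest} is a set of triples with distinct colors whose edges form disjoint paths. Uncovered vertices count as trivial paths, so the number of paths equals the number of unused colors. Every path has two \emph{ends}, which are the same vertex if it is trivial. A forest \emph{saturates} the colors that it uses and its vertices of degree two.

\section{Proof outline and tools}\label{sec:outline}

Theorem~\ref{thm:FKNP} loses a constant factor, so we apply it to only a small part of the cycle. Consider first a perfect matching in a $3$-partite hypergraph with parts of size $m$. Put each point into a \emph{reservoir} with probability $\delta$. Use a first batch of random edges to cover every point outside the reservoir and only $o(m)$ points inside it. The uncovered points have an $O(1/(\delta m)^2)$-spread perfect matching in the host. A given edge lies in the reservoir with probability $\delta^3$. So if we keep the first batch fixed and average over the reservoir, the missing edges are $O(\delta/m^2)$-spread. Thus a second batch of density $O(\delta\log m/m^2)$ completes the matching, and $\delta$ can be as small as we like.

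Averaging over random subsets is familiar from the spread measures built by iterative absorption in~\cite{AC,PSSS}. The difference here is that the covering takes place inside the sparse random hypergraph, so only the last step pays for Theorem~\ref{thm:FKNP}. For a cycle, the gain requires each missing edge to depend on three reservoir points. We therefore cover the vertices by long paths whose ends lie in the reservoir.

The resulting lemma needs only a small multiple of $\log m$ random edges at each point. As is usual for hitting times, we first cover the elements that have fewer. In extremal families this initial forest must also correct the parity and the balance between two sides. This part is modeled on the clean-up in~\cite{AC,CS}, but some elements now leave us no choice of edge, and compensating for them leads to $\psp$.

\subsection{Concentration inequalities}
We use McDiarmid's bounded differences inequality, and two standard tail bounds for a binomial or Poisson variable $\mathcal Y$ with mean $\lambda$:
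\begin{align}
\Pr(\mathcal Y<\gamma\log n)&\le e^{-(1-\beta)\lambda}&&\text{if $\lambda\ge\kappa\log n$ and $\gamma\ll\beta,\kappa$},\label{eq:low}\\
\Pr(\mathcal Y\ge\gamma\log n)&=n^{-\omega(1)}&&\text{if $\lambda=o(\log n)$ and $\gamma>0$ is fixed}.\label{eq:high}
\end{align}

\subsection{Auxiliary results}
The first lemma is one round of the argument of Park and Pham~\cite{PP}.

\begin{lemma}\label{lem:fragment}
Let $H\subseteq\Omega$ be $q$-spread with $|H|\le m$, where $m\to\infty$ and $p/q\to\infty$. Whp $\Omega_p$ contains all but $o(m)$ members of some set in the support of $H$.
\end{lemma}
\begin{proof}
Let $W=\Omega_p$ be independent of $H$. Let $Q$ be a smallest set of the form $H'\setminus W$, where $H'\subseteq H\cup W$ is in the support. Then $Q\subseteq H$. For each $U\subseteq\Omega$ that contains a set of the support, fix one such set $\chi(U)$. By minimality, $Q\subseteq\chi(W\cup Q)$. Hence
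\[
\Pr(|Q|=s)\le\sum_U\sum_{Q'\subseteq\chi(U),\,|Q'|=s}\Pr(W=U\setminus Q')\,q^s\le\binom ms\Big(\frac qp\Big)^s.
\]
This is at most $2^{-s}$ for $s\ge2emq/p$. Sum over $s\ge\max\{2emq/p,\sqrt m\}$.
\end{proof}

Next consider two independent uniformly random bijections, each from a set of positions to a set of values. An \emph{event of size $s$} prescribes the values at $s$ positions. The following combines the lopsided local lemma of Erd\H os and Spencer~\cite{ES} with an observation of Haeupler, Saha and Srinivasan~\cite{HSS}, which was used for spread measures in~\cite{JP}.

\begin{lemma}\label{lem:LLL}
Let $\mathcal B$ be a set of events of size at most $k$. Suppose that, for each position and each value, the events of $\mathcal B$ involving it have total probability at most $1/(8k)$. Then with positive probability no event of $\mathcal B$ occurs. Conditioned on this, every event $E$ of size $s$ has probability at most $2^s\Pr(E)$.
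\end{lemma}
\begin{proof}
Write $B\sim E$ if $B$ and $E$ share a position or a value. Let $\mathcal A$ be the event that some given events $B\not\sim E$ all fail. Let $E'$ prescribe other values at the positions of $E$. Take a permutation of the values that turns $E$ into $E'$ and fixes all values used by neither. It maps $E\cap\mathcal A$ injectively into $E'\cap\mathcal A$. Summing over $E'$ gives $\Pr(E\mid\mathcal A)\le\Pr(E)$.

Put $x_B=2\Pr(B)$. Then $\prod_{B\sim E}(1-x_B)\ge(1-\frac1{2k})^s$, which is at least $1/2$ if $s\le k$. So the lopsided local lemma applies. Its proof shows that each $B$ has probability at most $x_B$, given that any set of other events of $\mathcal B$ fail. Therefore the conditional probability of $E$ is at most $\Pr(E)\prod_{B\sim E}(1-x_B)^{-1}\le2^s\Pr(E)$.
\end{proof}

Finally, we need a theorem of K\"uhn, Osthus and Treglown.

\begin{theorem}[\cite{KOT}]\label{thm:KOT}
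Let $1/z\ll\nu\le\nu_0\ll1$. Consider a digraph on $z$ vertices with all in-degrees and out-degrees at least $z/3$. Suppose that for every vertex set $Q$ with $\nu_0z<|Q|<(1-\nu_0)z$, at least $|Q|+\nu z$ vertices have at least $\nu z$ in-neighbors in $Q$. Then the digraph has a directed Hamilton cycle.
\end{theorem}

\section{The windows and the reservoir}\label{sec:reservoir}

\begin{definition}[System]
A \emph{system of order $m$} consists of three disjoint $m$-sets $X,Y,Z$ of \emph{points}, a set $\Gamma\subseteq X\times Y\times Z$ of \emph{arcs}, and a bijection $\pi:Y\to X$. The pairs $\{y,\pi(y)\}$ are \emph{nodes}, and the points of $Z$ are \emph{colors}. The arc $(x,y,c)$ leads from the node containing $x$ to the node containing $y$. A \emph{tour} is a set of $m$ disjoint arcs forming a single directed cycle. A \emph{partial tour} is a set of disjoint arcs with no directed cycle or loop.
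\end{definition}

The points not covered by a partial tour $M$ form a smaller system, with one node for each path of $M$. Any tour of this system extends $M$ to a tour.

\begin{definition}[Good windows]
A \emph{window} is a member $(x_i,y_i,c_i)_{i\in[z]}$ of $(X\times Y\times Z)^z$. It is \emph{good} if for every permutation $\rho$ of $[z]$ there is a permutation $\mu$ such that $\rho\circ\mu$ is a single cycle and $(x_i,y_{\mu(i)},c_i)\in\Gamma$ for all $i$. Otherwise it is \emph{bad}. We say that $(X,Y,Z)$ is \emph{$(z,\phi)$-good} if, after any one of the $3z$ entries is fixed arbitrarily, at most a $\phi$ proportion of the windows are bad.
\end{definition}

This property does not involve $\pi$ and makes sense for sets of unequal sizes. For fixed $z$, deleting $o(m)$ points changes $\phi$ by $o(1)$. A good window has an arc through each of its entries, so every point of a $(z,\phi)$-good system lies in at least $(1-\phi)m^2/z$ arcs.

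The next proof follows the idea of building spread measures from small random clusters~\cite{KMP,JLS}.

\begin{lemma}\label{lem:spread}
For every $z$ there is $K$ such that every $(z,\frac1{50z})$-good system of sufficiently large order $m$ has a $(K/m^2)$-spread random tour.
\end{lemma}
\begin{proof}
First choose fewer than $z$ arcs in turn, each uniformly at random subject to forming a partial tour, so that the remaining order is divisible by $z$. Each has $\Omega(m^3)$ choices, so this set is $O(1/m^3)$-spread. The union of a $q$-spread set and a conditionally $q'$-spread set is $(q+q')$-spread. We may thus assume that $m=tz$ and that the system is $(z,\frac1{49z})$-good.

Place the nodes, and independently the colors, uniformly at random in the positions $\mathbb Z_t\times[z]$. This gives $t$ layers of each. Window $i$ consists of the $X$-points of node layer $i$, the $Y$-points of node layer $i+1$, and color layer $i$. Let $\mathcal B$ consist of the events of size $3z$ that specify a bad window $i$, for some $i$. Each position belongs to at most two windows. Given the value at that position, each of them is bad with probability at most $\frac1{48z}$. So Lemma~\ref{lem:LLL} applies with $k=3z$, and we condition on all windows being good.

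Windows $1,\ldots,t-1$ provide $z$ disjoint paths from layer $1$ to layer $t$. Apply the goodness of window $t$ to the permutation defined by these paths. This closes them into a tour $H$.

Let $Q$ be a set of $s$ arcs forming $j\le s$ disjoint paths. If $Q\subseteq H$, then there are at most $m^jz^s$ ways to position the nodes of $Q$, and these determine the positions of its colors. Each way is an event of size $2s+j$, so it has conditional probability at most $(2e/m)^{2s+j}$. Hence $\Pr(Q\subseteq H)\le((2e)^3z/m^2)^s$. If $Q$ is a whole tour, then there are at most $mz^m$ ways, each of size $2m$, and the same bound holds. No other $Q$ lies in a tour.
\end{proof}

\begin{lemma}[Reservoir lemma]\label{lem:reservoir}
Fix $z$ and $\xi>0$, and consider a $(z,\frac1{100z})$-good system of order $m\to\infty$. For each point $u$, let $\Gamma_u$ be a set of at least $\xi m^2$ arcs containing $u$. Let each $u$ \emph{pick} at least $\xi\log m$ arcs from $\Gamma_u$, uniformly and independently. Independently, let $W=\Gamma_p$ with $p\ge\xi\log m/m^2$. Then whp the picks and $W$ together contain a tour.
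\end{lemma}
\begin{proof}
Let $K$ be given by Lemma~\ref{lem:spread}. Choose an integer $k$ with $1/k\ll\xi,1/K$, and define $\delta>0$ by $k\delta+\delta^2=1$. We may assume that $W\supseteq W_1\cup W_2$, where $W_1$ and $W_2$ are independent copies of $\Gamma_{p/2}$.

We \emph{label} the nodes and colors independently. A node goes to $N_0$ with probability $\delta^2$, and to each of $N_1,\ldots,N_k$ with probability $\delta$. A color goes to each of $Z_1,\ldots,Z_{k-1}$ with probability $\delta$, and to $Z_0$ with probability $\delta+\delta^2$. Let $X_i\subseteq X$ and $Y_i\subseteq Y$ be the points of the nodes in $N_i$. The \emph{reservoir} is
\[
R=(X_0\cup X_k)\cup(Y_0\cup Y_1)\cup Z_0.
\]
Both points of a node lie in $R$ only if the node is in $N_0$. Hence
\begin{equation}\label{eq:res}
\Pr(U\subseteq R)\le(2\delta)^{|U|}\quad\text{for every set $U$ of points.}
\end{equation}
Call an arc of $\Gamma_u$ \emph{inner} if its other two points lie in $X_0\cup Y_0\cup Z_0$. Whp the following hold:
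\begin{itemize}
\item every class has its expected size, up to $o(m)$;
\item the three parts of $R$, and each $(X_i,Y_{i+1},Z_i)$ with $i\in[k-1]$, are $(z,\frac1{60z})$-good;
\item every $\Gamma_u$ contains $\Omega(m^2)$ inner arcs.
\end{itemize}
For the second item, fix one entry and count the bad windows whose other entries lie in the prescribed classes. Up to $O(m^{3z-2})$, the expectation is the original count times the product of the class probabilities. Changing one label changes the count by $O(m^{3z-2})$. So McDiarmid's inequality and a union bound apply. The other items are similar. Fix such a labeling for Steps 1--3.

\step{Step 1: Cover the points with few inner picks.}
Split the picks of each point into two halves, and reveal only the number of inner picks in each second half. For a small constant $\xi'>0$, call a point \emph{poor} if this number is below $\xi'\log m$. By \eqref{eq:low}, whp there are $o(m)$ poor points.

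Call a node or color \emph{fresh} if it contains no poor point and meets no arc chosen so far. For each poor point $u$ in turn, choose a pick from its first half that is not a loop and whose other two points belong to fresh nodes or colors. Only $o(m^2)$ arcs of $\Gamma_u$ are unsuitable. So this fails for $u$ with probability $m^{-\omega(1)}$.

\step{Step 2: Cover almost all points outside the reservoir.}
For $i\in[k-1]$, restrict $X_i,Y_{i+1},Z_i$ to the fresh nodes and colors, and trim them to a common size $\delta m-o(m)$. With an arbitrary pairing they form a system, which has an $O(1/m^2)$-spread tour by Lemma~\ref{lem:spread}. By Lemma~\ref{lem:fragment}, whp $W_1$ contains all but $o(m)$ arcs of some such tour. Add these arcs. They lead from $N_i$ to $N_{i+1}$, so they create no cycle, and they contain no point of $R$.

\step{Step 3: Cover down into the reservoir.}
Now $o(m)$ points outside $R$ are uncovered, and none of them is poor. For each such $u$ in turn, reveal the inner picks in its second half. They are independent and uniform among the $\Omega(m^2)$ inner arcs of $\Gamma_u$. Only $o(m)$ nodes of $N_0$ and colors of $Z_0$ are not fresh. So with probability $1-m^{-\omega(1)}$, one of these picks is not a loop and has its other two points in fresh nodes or colors. Add it.

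Each arc from Steps 1 and 3 attaches a node that was isolated at the time, and Step 2 avoids the nodes met in Step 1. So we have built a partial tour. Its uncovered points lie in $R$ and include all but $o(m)$ points of $R$.

\step{Step 4: Average over the reservoir.}
Given the picks and $W_1$, call a labeling \emph{successful} if they contain a partial tour $M$ whose uncovered points lie in $R$ and form a $(z,\frac1{50z})$-good system of order at least $\delta m/2$. We have shown that, when everything is random, the labeling is whp successful. By Markov's inequality, whp the picks and $W_1$ are such that a random labeling is successful with probability at least $1/2$. Fix them.

Sample a labeling conditioned on success, take a corresponding $M$, and sample a tour $H$ of the remaining system using Lemma~\ref{lem:spread}. If $H$ contains a set $Q$ of $s\ge1$ arcs, then $Q$ has $3s$ distinct points, all in $R$. By \eqref{eq:res},
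\[
\Pr(Q\subseteq H)\le2(2\delta)^{3s}\Big(\frac{4K}{\delta^2m^2}\Big)^s\le\Big(\frac{64K\delta}{m^2}\Big)^s.
\]
Since $\delta\ll\xi,1/K$, Theorem~\ref{thm:FKNP} shows that whp $W_2$ contains a set $H$ in the support. Together with its $M$, this is a tour.
\end{proof}

\section{Covering the elements of small degree}\label{sec:cover}

For the rest of the proof we assume the hypotheses of Theorem~\ref{thm:tech}. Put $\F_1=\F((1-4\beta)\tau)$ and $\F^+=\F(2\tau)$.

In each case below, every element $x$ will be given at most two \emph{preferred classes}. These are deterministic sets of at least $\kappa n^2$ triples of $\G$ containing $x$, where $0<\kappa\le1/4$ is a constant. The \emph{classes} of $x$ are its preferred classes and the set of all its triples. Choose constants $\gamma,a\ll\beta,\kappa$.

A critical element is \emph{low} if it lies in fewer than $\gamma\log n$ triples of $\F_1$. It is \emph{weak} if one of its classes has fewer than $\gamma\log n$ triples in $\F_1$. An element is \emph{stuck} if it is weak or lies in a triple of $\F^+$ with a low element. By \eqref{eq:low}, for every class $E$,
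\begin{equation}\label{eq:class}
\Pr(|E\cap\F_1|<\gamma\log n)\le e^{-(1-6\beta)\tau|E|},
\end{equation}
and this remains true if $O(n)$ specified triples are ignored.

\begin{lemma}\label{lem:scatter}
Each element is stuck with probability at most $n^{-3a}$. Whp the following hold.
\begin{itemize}
\item[(P1)] $\F^+$ is locally feasible, and no two elements lie in three common triples of $\F^+$.
\item[(P2)] There are at most $n^{0.2}$ low elements. No two of them are joined by a chain of at most four triples of $\F^+$, with consecutive triples intersecting. Two triples of $\F^+$ containing the same low element have no other common element.
\end{itemize}
\end{lemma}
\begin{proof}
Put $q_x=e^{-(1-6\beta)\tau\deg(x)}$ for critical $x$. H\"older's inequality gives $\sum_xq_x\le2(2n)^{6\beta}\le n^{0.1}$. By \eqref{eq:class}, a given element is weak with probability at most $3n^{-\kappa/2}$. It shares a triple of $\F^+$ with a low element with probability at most $2\tau n\sum_xq_x\le n^{-0.8}$. This proves the first statement.

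The expected number of critical elements in at most one triple of $\F^+$ is $O(\log n)\sum_xe^{-2\tau\deg(x)}=o(1)$. The expected number of pairs in three common triples is $O(n^2(\tau n)^3)=o(1)$.

Markov's inequality bounds the number of low elements. There are $O(n^{2j-1})$ possible shortest chains of $j\le4$ triples between given elements $x$ and $x'$. Ignoring the triples of the chain and those containing both $x$ and $x'$, we see that a chain is present with both ends low with probability at most $(2\tau)^jq_xq_{x'}$. The total is $O(n^{-0.8}\log^4n)$. Similarly, the last assertion fails with probability $O(n^3\tau^2\sum_xq_x)=o(1)$.
\end{proof}

Let $P_0$ consist of the earliest triple of $\G$ at each low color and the two earliest at each low vertex. Let $U_0$ be the set of elements of these triples. By the lemma, whp $P_0$ is a forest that saturates the low elements, all of $U_0$ is stuck, and $P_0\subseteq\F(t)$ for every admissible $t$. Call a triple \emph{available} if it lies in $\F((1-\beta)\tau)$, or in $\F^\cap((1-\beta)\tau)$ in the common model. \emph{To prove Theorem~\ref{thm:tech}{\rm(i)}, it suffices to extend $P_0$ to a Hamilton transversal by available triples.}

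Cut the time from $(1-4\beta)\tau$ to $(1-\beta)\tau$ into three intervals of length $\beta\tau$. On these intervals, replace the Poisson processes of all members of $\binom V2\times[n]$ that contain a low element by independent copies. Call the resulting processes $\Pi_2,\Pi_3,\Pi_4$. They have the original distribution. They are independent of each other and of the data $\mathcal D$, which consists of $\F_1$ and the true processes at the low elements. Note that $\mathcal D$ determines $P_0$ and the low, weak and stuck elements. An arrival of $\Pi_i$ that contains no low element is a true arrival.

\begin{lemma}\label{lem:options}
Let $S$ be a set of $o(n)$ elements that is independent of $(\mathcal D,\Pi_4)$. Whp, using only $S,\mathcal D,\Pi_4$, we can assign to each $x\in S$ that is not low a set of available triples containing $x$, its \emph{options}, so that:
\begin{itemize}
\item each such $x$ has at least two options, and if $x$ is not weak, then it has two in each of its classes;
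\item an option of $x$ meets $S\cup U_0$ only in $x$, and no element outside $S$ lies in two options.
\end{itemize}
\end{lemma}
\begin{proof}
Treat the critical elements $x\in S$ in turn, looking only at the triples of $\F_1$ that meet $S$ exactly in $x$. Let $U$ consist of $S$ and the elements of the earlier options. In each class of $x$, choose if possible seven triples avoiding $U\setminus\{x\}$, so that all triples chosen for $x$ are disjoint outside $x$.

The set $U$ has size $o(n)$ and is independent of the triples containing $x$. By \eqref{eq:high}, with probability $1-n^{-\omega(1)}$ fewer than $\frac12\gamma\log n$ triples of $\F_1$ at $x$ meet $U\setminus\{x\}$. Given (P1), the choice is then possible in every class that has at least $\gamma\log n$ triples in $\F_1$. Finally, discard the options of $x$ that meet $U_0\setminus\{x\}$. By (P2), all the elements of $U_0$ involved come from the triples of one low element. So at most five options of $x$ are discarded.

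In the common model the colors of $S$ remain. The pairs with an arrival in $\Pi_4$ form a random graph with edge probability $\Omega(\log n/n)$. By a union bound, whp for every class of every color and every set of at most $\kappa n/2$ vertices, this graph has an edge of the class avoiding the set. So these options can be chosen greedily.
\end{proof}

Adding options to a forest on $S\cup U_0$ creates no cycle, because each option brings new elements. Thus options can be used to saturate any elements of $S$.

\begin{lemma}\label{lem:gadget}
Suppose that $j\ge1$ triples are to be chosen in turn, and that $\Omega(jn^2)$ triples are eligible at each step, whatever the earlier choices. Whp they can all be chosen among the arrivals of $\Pi_2$, and at most $n^{-a}j$ of them contain a stuck element.
\end{lemma}
\begin{proof}
Cut the interval of $\Pi_2$ into $2j$ equal parts. Given the past, each part supplies an eligible triple with probability $1-n^{-\Omega(1)}$. The choices are independent of $\mathcal D$. Both statements now follow from Markov's inequality.
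\end{proof}

\subsection{Joining paths}
Let $P$ be a forest. Choose equally large sets $X$ and $Y$ of ends and $Z$ of unused colors. We require that each path contributes at most one end to $X$ and at most one, its other end, to $Y$. Let $\pi$ pair the two ends of every path that contributes both, and extend $\pi$ arbitrarily. The arcs are the $(x,y,c)$ with $xy\in E(G_c)$. (Assigning colors to the tails of directed edges goes back to~\cite{FHM}.)

Adding a tour of this system to $P$ is called a \emph{join}. If some path contributes exactly one end, then the result is a forest, since a cycle would be a proper subcycle of the tour. If every path of $P$ contributes both ends, then the result is a Hamilton transversal.

A \emph{block} is a deterministic choice of sets $X,Y\subseteq V$ and $Z\subseteq[n]$ of size $\Omega(n)$, each contained in a specified \emph{pool}. Three subsets of the pools are \emph{close} to the block if they differ from $X,Y,Z$ in $o(n)$ elements. The block is \emph{robust} if, for some fixed $z$, all close sets are $(z,\frac1{100z})$-good.

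\begin{lemma}[Joining lemma]\label{lem:join}
Fix at most four robust blocks. There is a set $S_1$ of elements, determined by $\Pi_3$ and whp of size $o(n)$, with the following property. Let $P\supseteq P_0$ be a forest that saturates $S_1$ and depends on $\Pi_3$ only through $S_1$. Suppose that we attempt one join for each block in turn, on sets close to that block. Then whp all these joins can be made with available triples.
\end{lemma}
\begin{proof}
Mark each arrival of $\Pi_3$ at random with one of four blocks, one of two orientations, and one of four purposes. For each block, every arc then has four independent Poisson variables of mean $\beta\tau/32$. One is used for the set $W$ of Lemma~\ref{lem:reservoir}, and one is assigned to each of the three points of the arc.

For a point $u$ of a pool, let $E_u$ be the set of arcs through $u$ whose other two points lie in the block. Robustness gives $|E_u|=\Omega(n^2)$. Reveal only the total number of arrivals assigned to $u$ on $E_u$. This is Poisson with mean $\Omega(\log n)$. For a small constant $\xi>0$, put an element in $S_1$ if one of its totals is below $2\xi\log n$. By \eqref{eq:low}, the expected size of $S_1$ is $n^{1-\Omega(1)}$.

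Given the totals, the arrivals assigned to $u$ are independent and uniform in $E_u$. The system of a join depends only on $P$ and the earlier joins, so it is independent of the arrivals of its block. It contains all but $o(n^2)$ arcs of each relevant $E_u$; call these $\Gamma_u$. By \eqref{eq:high}, whp each of its points $u$ has at least $\xi\log n$ arrivals in $\Gamma_u$. Given which arrivals these are, they are independent and uniform in $\Gamma_u$. Lemma~\ref{lem:reservoir} now gives a tour. It avoids the low elements, which are saturated, so its triples are available.
\end{proof}

\section{Proof of the non-extremal case}\label{sec:nonext}

Form a bipartite graph with \emph{rows} $V\times[n]$ and \emph{columns} $V$, in which $(v,c)$ is adjacent to $y$ if $vy\in E(G_c)$. Every row is adjacent to at least half of the columns, and every column to at least half of the rows. The following is a variant of the notion of extremality in~\cite{AC}.

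\begin{definition}
The family $\G$ is \emph{$\alpha$-extremal} if there are a set $I$ of at least $(1/2-\alpha)n^2$ rows and a set $J$ of at least $(1/2-\alpha)n$ columns with $e(I,J)\le\alpha n^3$.
\end{definition}

After passing to a subsequence, either $\G$ is not $\alpha$-extremal for a fixed $\alpha>0$, or it is $o(1)$-extremal. This section treats the first case.

\begin{lemma}\label{lem:nonext}
If $\G$ is not $\alpha$-extremal and $1/z\ll\alpha$, then $(V,V,[n])$ is $(z,\frac1{200z})$-good.
\end{lemma}
\begin{proof}
Let $1/z\ll\nu\ll\eta\ll\alpha,\nu_0$, with $\nu_0$ as in Theorem~\ref{thm:KOT}. A random window consists of $z$ independent rows $(x_i,c_i)$ and $z$ independent columns $y_j$. Let $H$ be the bipartite graph that they induce on their indices.

For a row $r$ and a column $y$, let $J_r$ and $I_y$ be their sets of non-neighbors. Consider the proportion of sampled columns in $J_r$, the proportion of sampled rows in $I_y$, and the proportion of the $z^2$ sampled pairs that are edges between $I_y$ and $J_r$. Fix any one entry of the window. Conditioning also on $r$ and $y$ and applying McDiarmid's inequality, we see that with probability $1-O(z^2)e^{-\Omega(\eta^2z)}\ge1-\frac1{200z}$, these three proportions are within $\eta$ of their true values for all sampled $r$ and $y$. We show that the window is then good. Note that $\delta(H)\ge(1/2-\eta)z$.

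We claim that any sets $I$ and $J$ of at least $(1/2-5\eta)z$ sampled rows and columns satisfy $e_H(I,J)>\eta z^2$. Otherwise some $r\in I$ has at most $3\eta z$ neighbors in $J$. Then at least $(1/2-8\eta)z$ sampled columns lie in $J_r\cap J$, and at most $9\eta z$ lie in $J_r\setminus J$. The same holds for $I_y$ and $I$, for some $y\in J$. So $H$ has at most $19\eta z^2$ edges between $I_y$ and $J_r$. The sets $I_y$ and $J_r$ then show that $\G$ is $20\eta$-extremal, a contradiction.

Given a permutation $\rho$, take the digraph on $[z]$ with an arc from $i$ to $\rho(j)$ for each edge $ij$ of $H$, and delete its loops. All its in-degrees and out-degrees are at least $(1/2-2\eta)z$. We check the condition of Theorem~\ref{thm:KOT} for a set $Q$. Let $T$ be the set of vertices with fewer than $\nu z$ in-neighbors in $Q$, and suppose that $|T|>z-|Q|-\nu z$. Then $T\ne\emptyset$, so $|Q|\le(1/2+3\eta)z$ and $|T|\ge(1/2-4\eta)z$. At most $\nu z^2$ arcs lead from $Q$ to $T$.

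If $|T|\ge(1/2+3\eta)z$, then the degree bound gives at least $\eta z|Q|>\nu z^2$ such arcs. Otherwise $|Q|\ge(1/2-4\eta)z$, and the claim gives at least $\eta z^2-z$. Both are contradictions. So there is a directed Hamilton cycle, and it defines the required $\mu$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:tech} for non-extremal families}]
Use no preferred classes and the single block $(V,V,[n])$, which is robust by Lemma~\ref{lem:nonext}. Apply Lemma~\ref{lem:options} with $S=S_1$, and add options to $P_0$ until $S_1$ is saturated. This forest has $o(n)$ edges. By Lemma~\ref{lem:join}, one join using both ends of every path completes it. Thus (i) holds.
\end{proof}

\section{Extremal families of Dirac graphs}\label{sec:ext}

Now let $\G$ be $o(1)$-extremal. Given a partition $V=A\cup B$, an edge or triple is \emph{crossing} if it joins the two sides, and \emph{inside} otherwise.

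\begin{lemma}\label{lem:structure}
After passing to a subsequence, there are $\theta\in[0,1]$, a partition $V=A\cup B$ with $|A|=(1/2+o(1))n$, and disjoint color sets $\Cb$ and $\Cq$ of sizes $(1-\theta+o(1))n$ and $(\theta+o(1))n$ such that
\[
e_c(A)=o(n^2)\ \text{ for }c\in\Cb,\qquad e_c(A,B)=o(n^2)\ \text{ for }c\in\Cq.
\]
\end{lemma}
\begin{proof}
Let $I,J$ witness extremality and put $I_c=\{v:(v,c)\in I\}$. Since $e(I,J)\ge|I|(|J|-n/2)$, we have $|J|=(1/2+o(1))n$. Also $e_c(I_c,J)\ge|J|(|I_c|-n/2)$, while $\sum_c|I_c|\ge(1/2-o(1))n^2$. So all but $o(n)$ colors satisfy $|I_c|=(1/2+o(1))n$ and $e_c(I_c,J)=o(n^2)$.

For such a color, put $U=I_c\cap J$. There are $|U|+o(n)$ vertices outside $I_c\cup J$. Counting the neighbors of $U$ in $I_c\cup J$ gives $|U|(n/2-|U|-o(n))\le2e_c(I_c,J)$. So either $|U|=o(n)$, and then $e_c(J,V\setminus J)=o(n^2)$, or $|U|=(1/2-o(1))n$, and then $e_c(J)=o(n^2)$. Take $A=J$.
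\end{proof}

We take $\Cq=\emptyset$ if $\theta=0$, and $\Cb=\emptyset$ if $\theta=1$. By the degree condition, $G_c$ misses $o(n^2)$ crossing pairs if $c\in\Cb$, and $o(n^2)$ inside pairs if $c\in\Cq$. In each case below we first move $o(n)$ vertices between the sides, which preserves all this. The next definitions refer to the final partition.

Call a member of $\binom V2\times[n]$ \emph{standard} if it is crossing with color in $\Cb$ or inside with color in $\Cq$. Only $o(n^3)$ of these are missing from $\G$. So there is a set $S_0$ of $o(n)$ elements, including all colors outside $\Cb\cup\Cq$, such that every other element lies in only $o(n^2)$ missing standard triples.

Split $A\setminus S_0$ into $A_1,A_2$ and $B\setminus S_0$ into $B_1,B_2$, where $|A_1|,|B_1|=(1-\theta+o(1))n/2$. Split $\Cb\setminus S_0$ evenly into $C_1,C_2$ and $\Cq\setminus S_0$ evenly into $C_3,C_4$. Our blocks are
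\[
(A_1,B_1,C_1),\quad(A_1,B_1,C_2),\quad(A_2,A_2,C_3),\quad(B_2,B_2,C_4),
\]
omitting the last two if $\theta=0$ and the first two if $\theta=1$. The pool of each set is $A$, $B$, $\Cb$ or $\Cq$, whichever contains it, with $S_0$ removed. The blocks are robust with $z=1$. Let $S_1$ be given by Lemma~\ref{lem:join}. A path is \emph{mixed} if it has an end on each side. For a forest $P$, put $w(P)=e_P(A)-e_P(B)$.

\begin{lemma}[Completion lemma]\label{lem:complete}
Let $P\supseteq P_0$ be a forest with $o(n)$ edges that saturates $S_0\cup S_1$ and depends on $\Pi_3$ only through $S_1$. Let $b$ be the number of unused colors in $\Cb$. Suppose that
\begin{itemize}
\item $\theta=0$ and $w(P)=|A|-|B|$; or
\item $\theta>0$, some path of $P$ is mixed, and $e_P(A,B)+b$ is even.
\end{itemize}
Then whp $P$ extends to a Hamilton transversal by available standard triples.
\end{lemma}
\begin{proof}
We describe the joins. In each, the colors and ends can be chosen close to the next block, so Lemma~\ref{lem:join} applies.

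Let $\theta=0$. There are $2|A|-2e_P(A)-e_P(A,B)$ ends in $A$, and equally many in $B$. So as many paths have both ends in $A$ as have both ends in $B$. Join one end of each path of the first kind to one end of each path of the second kind. Now every path is mixed, and the second join uses all the ends.

Let $0<\theta<1$. Write $b=b'+b''$ with $b''-b'\in\{1,2\}$. Choose sets $A'\subset A''\subseteq A$ and $B'\subset B''\subseteq B$ of isolated vertices, of sizes $b'$ and $b''$, close to $A_1$ and $B_1$. Join $A'$ to $B'$ and then $A''$ to $B''$, using all remaining colors of $\Cb$. In both joins some path contributes exactly one end, so we still have a forest. If $\theta=1$, skip these two joins.

The number of crossing edges is now even, and so is the number of mixed paths. The latter is positive, as the mixed paths of $P$ are untouched. The third join uses all ends in $A$: each path with both ends in $A$ contributes both, and half of the mixed paths contribute to $X$ and half to $Y$. The result is a forest with all its ends in $B$. The fourth join uses all of them.
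\end{proof}

\subsection{Case I: \texorpdfstring{$\theta>0$}{theta>0}}
Every vertex lies in at least $(\theta/2-o(1))n^2$ triples with color in $\Cq$. Move to the other side the $o(n)$ vertices for which fewer than $\theta n^2/5$ of these are inside. Now every vertex lies in at least $\theta n^2/6$ inside triples with color in $\Cq$. These form its preferred class. The preferred class of $c\in\Cq$ is the set of its inside triples.

We find two disjoint crossing triples with colors in $\Cq$. Say $|A|\le|B|$. In every color, each vertex of $A$ has a neighbor in $B$, and has two if $|A|<|B|$. So the set $\mathcal T$ of crossing triples with color in $\Cq$ has size at least $(\theta/2-o(1))n^2$. Call a crossing pair \emph{blocking} if fewer than $\theta n^2/10$ triples of $\mathcal T$ avoid both its vertices.

If $|A|<|B|$, then no pair is blocking. If $|A|=|B|$, then every vertex has a crossing edge in every color. So both vertices of a blocking pair lie in at least $\theta n^2/3$ triples of $\mathcal T$, while every other vertex lies in at most $\theta n^2/10+n$. Hence there is at most one blocking pair. Each color lies in $o(n^2)$ triples of $\mathcal T$. By Lemma~\ref{lem:gadget}, whp $\Pi_2$ supplies $f_1\in\mathcal T$ on a non-blocking pair and then $f_2\in\mathcal T$ disjoint from $f_1$, and none of their six elements is stuck.

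Let $S$ consist of $S_0\cup S_1$ and these six elements. Add options to $P_0$ to saturate all of $S$ except the six. Add $f_1$ and a preferred option at each of its vertices; this creates a mixed path. Add $f_2$ if $e_P(A,B)+b$ is odd for the current forest $P$. In either case, saturate the elements of $f_2$ by preferred options, which change neither $e_P(A,B)$ nor $b$. Lemma~\ref{lem:complete} applies, and Theorem~\ref{thm:tech}(i) holds.

\subsection{Case II: \texorpdfstring{$\theta=0$}{theta=0}}
This is the only case that uses hypotheses (a) and (b).

\step{Step 1: Modify the sides.}
Move to the other side the $o(n)$ vertices that lie in fewer than $n^2/5$ crossing triples. Rename the sides so that $|A|\ge|B|$. While $|A|-|B|\ge2$ and some vertex of $A$ lies in at least $n^2/100$ inside triples, move such a vertex to $B$. At the end, $d=|A|-|B|$ satisfies $0\le d=o(n)$, every vertex lies in at least $(1/100-o(1))n^2$ crossing triples, and
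\begin{equation}\label{eq:maxdeg}
\text{if $d\ge2$, then every vertex of $A$ lies in fewer than $n^2/100$ inside triples.}
\end{equation}

Let $D\subseteq S_0$ be the set of colors with fewer than $n^2/8$ crossing edges. Each has at least $(1/16-o(1))n^2$ edges inside each side. A triple is \emph{conforming} if it is crossing with color outside $D$, or inside with color in $D$. A color of $D$ has two preferred classes, its triples inside $A$ and its triples inside $B$. For every other element, the preferred class consists of its conforming crossing triples. Thus weakness depends only on conforming triples.

Let $\mathcal N$ be the set of non-conforming triples of $\G$. Such a triple is \emph{positive} if it is inside $A$, \emph{negative} if it is inside $B$, and \emph{neutral} otherwise. Let $yn^2$ be the smaller of the numbers of positive and negative triples, and put
\[
g=1+d+|D|+y.
\]
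One side spans $o(n^3)$ triples, so $g=o(n)$. Considering $A$, or $B$ together with $\lceil d/2\rceil$ more vertices, shows that $n^2+h(\G)\le gn^2$.

Let $m_c$ be the number of crossing pairs missing from $G_c$. Summing degrees over each side gives
\begin{equation}\label{eq:sides}
2e_c(A)\ge m_c+|A|d/2,\qquad 2e_c(B)\ge m_c-|B|d/2.
\end{equation}
In particular $\sum_{c\notin D}m_c\le2gn^2$.

\step{Step 2: Bound the number of forced choices.}

\begin{claim}\label{cl:forced}
Whp $\F^+$ has at most $n^{-a}g$ non-conforming triples containing a weak element, or there are at most $n^{-a}g$ weak elements. If $|\mathcal N|<n^2$, then whp there is no such triple.
\end{claim}
\begin{proof}
By independence, the expected number of such triples is at most $6\tau n^{-3a}|\mathcal N|$. This gives the last statement. Under (a), it suffices to show that $|\mathcal N|=O(gn^2)$. If $G_c$ is regular, then $|e_c(A)-e_c(B)|\le dn$. If $G_c$ is edge-minimal, then each of its edges has an end of degree $\lceil n/2\rceil$. The inside degree of such a vertex exceeds its number of non-neighbors on the other side by at most $d$. So $e_c(A)+e_c(B)\le dn+2m_c$. By \eqref{eq:sides}, in both cases
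\[
e_c(A)+e_c(B)\le4\min\{e_c(A),e_c(B)\}+3dn.
\]
Sum this over $c\notin D$ and add at most $|D|n^2$ neutral triples.

Now assume (b). An element outside $D$ whose preferred class has fewer than $(1-\beta)n^2/4$ triples lies in $\Omega(n^2)$ of the missing triples counted by $\sum_{c\notin D}m_c$. So these elements and the colors of $D$ number $O(g)$, and each is weak with probability at most $n^{-3a}$. We have $\tau n^2/4\ge(1+\epsilon)\log(n/g)$ and $\tau n^2\ge\log n$. By \eqref{eq:class}, every other element is weak with probability at most
\[
e^{-(1-7\beta)\tau n^2/4}\le(g/n)\,n^{-\epsilon/12}.
\]
So the expected number of weak elements is $O(n^{-3a}g)$. Apply Markov's inequality.
\end{proof}

\step{Step 3: Reserve triples that change the balance.}
Put $j=\max\{\lfloor y/7\rfloor,2d-1\}\ge0$. We choose disjoint non-conforming triples, called \emph{gadgets}, as follows.
\begin{itemize}
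\item[(G1)] If $j=\lfloor y/7\rfloor\ge1$, take $j$ positive and $j$ negative triples. The earlier choices have at most $6j$ elements, so at least $jn^2$ triples are eligible at each step.
\item[(G2)] If $j>\lfloor y/7\rfloor$, take $j=2d-1$ positive triples. By \eqref{eq:sides}, we may restrict to $\lceil|A|d/4\rceil$ triples of each color outside $D$, or $(1/8-o(1))dn^2$ in all. If $d\ge2$, then by \eqref{eq:maxdeg} the earlier choices exclude at most $4dn^2/100+2d^2n$ of them. So $\Omega(jn^2)$ triples are eligible at each step.
\item[(G3)] If $j=0$ and $|\mathcal N|\ge n^2$, take one triple of $\mathcal N$.
\item[(G4)] If $j=0$, $|\mathcal N|<n^2$ and $|D|$ is even, take none.
\item[(G5)] If $j=0$, $|\mathcal N|<n^2$ and $|D|$ is odd, take one gadget as described below.
\end{itemize}
In (G1)--(G3) the gadgets come from Lemma~\ref{lem:gadget}. In (G5) we have $d=0$, so $n$ is even and $(A,[n]\setminus D)$ is a parity barrier. The triples that break it are exactly the non-conforming ones. In the common model, fix $c\in D$. It has at least $n/2$ crossing edges, and whp one of them has an arrival in $\Pi_2$ in some color. Use this edge, with color $c$, as the gadget. In the independent model we aim for outcome (ii), and the gadget is the triple $f$, which for now is deterministic.

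The gadgets are independent of $\mathcal D$. Let $S$ consist of $S_0\cup S_1$ and their elements, and apply Lemma~\ref{lem:options}. Discard the gadgets that contain a stuck element. Whp at least $0.9j$ of each chosen kind survive in (G1) and (G2), and the gadget survives in (G3) and (G5). Let $j^+$ and $j^-$ be the numbers of surviving positive and negative gadgets.

\step{Step 4: Balance the forest.}
Add options to $P_0$ to saturate the stuck elements of $S$, using preferred options for those that are not weak. Call the result $P_1$. Each non-conforming triple of $P_1$ lies in $\F^+$ and was chosen for a weak element, with at most two for each. Every other inside triple of $P_1$ uses a stuck color of $D$. Whp there are at most $n^{-a}|D|$ such colors. So Claim~\ref{cl:forced} gives
\begin{equation}\label{eq:weight}
|w(P_1)|\le3n^{-a}g.
\end{equation}
The remaining $s\ge0.9|D|$ colors of $D$ are unused and not weak.

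We now add some of the surviving gadgets and saturate the rest of $S$ by preferred options. Each positive gadget adds $1$ to $w$, and each negative gadget adds $-1$. A neutral gadget adds $0$ and uses up one of the $s$ colors. Each of these colors that is saturated by an option adds $1$ or $-1$, as we wish. All other preferred options add $0$. So if some gadget survives, then we can change $w$ by any integer in $[-j^--s,\,j^++s]$. In (G4), we can change it by any integer in $[-s,s]$ with the parity of $s$.

The change that we need is $\ell=d-w(P_1)$. If $w(P_1)=0$, then $0\le\ell\le j^+$, because $j^+\ge0.9j$ and $j\ge2d-1$. Otherwise \eqref{eq:weight} gives $g\ge n^a/3$. Then $j+|D|\ge g/10$, and so $|w(P_1)|=o(j+|D|)$. Since $d\le(j+1)/2$, and since $j^-\ge0.9j$ or $d\ge j/2$, we have
\[
j^++s-d\ge\frac{j+|D|}3\qquad\text{and}\qquad j^-+s+d\ge\frac{j+|D|}3.
\]
So $\ell$ is again in range. In (G4) and (G5), Claim~\ref{cl:forced} shows that $P_1$ has only conforming triples. Hence in (G4) we have $\ell\equiv w(P_1)\equiv|D|-s\equiv s\pmod2$, as required.

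We obtain a forest $P$ with $o(n)$ edges that saturates $S$ and has $w(P)=d$. Lemma~\ref{lem:complete} extends it to a Hamilton transversal. This proves Theorem~\ref{thm:tech}(i), except in case (G5) of the independent model.

In that case every triple used, other than $f$, is conforming. So whp $\F'(t)\cup\{f\}$ is Hamiltonian for every admissible $t$. Moreover, elements that are not weak have many conforming triples in $\F_1$, and by Claim~\ref{cl:forced} whp the weak elements have only conforming triples in $\F^+$. So whp $\F'(t)$ is locally feasible for every admissible $t$. Thus, up to an event of probability $o(1)$, the conclusion for $f$ depends only on $\F'$. It holds uniformly over deterministic $f$, and hence for every $f$ independent of $\F'$. This is outcome (ii), and the proof of Theorem~\ref{thm:tech} is complete.\qed

\section{Concluding remarks}
The two terms in $p^*$ can cross. In the example after Theorem~\ref{thm:hitting}, put back an $n^{\lambda+o(1)}$-regular graph inside the independent set, where $0\le\lambda<1$. Theorem~\ref{thm:sharp} then gives the threshold $\max\{8/3,\,4(1-\lambda)\}\log n/n^2$.

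Two questions remain. When $\psp\ge(1-o(1))\ploc$, we determine the sharp threshold but, in general, not the hitting time. It seems plausible that for every Dirac family a Hamilton transversal whp appears at the same moment as a rainbow $2$-factor. In the common model, we determine the best bound valid for all families, but not the threshold of each individual family.

\end{document}
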